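\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,mathtools,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Spec}{Spec}
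\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\title{Descent for quasi-smooth blow-ups via a nilpotent functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Khan's theorem that additive invariants, such as algebraic K-theory, send quasi-smooth blow-up squares of derived Artin stacks to cartesian squares.
Modulo the complexes that come from the base, restriction to the exceptional divisor and direct image from it turn out to be inverse to each other up to nilpotent functors.
The semi-orthogonal decompositions for projective bundles and blow-ups are not used in the proof, and we recover them as consequences.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

Let $i : Z \to X$ be a quasi-smooth closed immersion of derived Artin stacks, of virtual codimension $n \ge 1$.
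Smooth-locally, then, $Z$ is the derived vanishing locus of $n$ functions on $X$.
Khan and Rydh \cite{KR} attach to $i$ a commutative square
\begin{equation}\label{eq:square}
  \begin{tikzcd}
    D \ar{r}{j}\ar{d}{q} & Y \ar{d}{p} \\
    Z \ar{r}{i} & X,
  \end{tikzcd}
\end{equation}
in which $Y = \Bl_{Z/X}$ is the blow-up and $D = \bP(\sN_{Z/X})$ is the projective bundle of the conormal sheaf.
For a regular immersion of schemes this is the usual blow-up square, whose K-theory was computed by Thomason \cite{Thomason}.
The main theorem of \cite{Khan} extends his result to the present generality and to all additive invariants (Definition~\ref{defn:additive}).
We write $E(X)$ for $E(\Perf(X))$.

\begin{thmX}[Khan]\label{thm:descent}
For every additive invariant $E$ and every quasi-smooth blow-up square \eqref{eq:square}, the square
\[
  \begin{tikzcd}
    E(X) \ar{r}{i^*}\ar{d}{p^*} & E(Z) \ar{d}{q^*} \\
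    E(Y) \ar{r}{j^*} & E(D)
  \end{tikzcd}
\]
is homotopy cartesian.
\end{thmX}

The purpose of this note is to give a simpler proof.
In \cite{Khan}, Theorem~\ref{thm:descent} is derived from the next two results.
Here they are not needed for it, and they come out of the same argument afterwards.

\begin{thmX}[Khan]\label{thm:proj}
Let $\sE$ be a locally free sheaf of rank $n \ge 1$ on a derived Artin stack $Z$, with projective bundle $q : \bP(\sE) \to Z$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $0 \le k \le n-1$, the functor $A \mapsto (q^*A)(-k)$ is an equivalence from $\Perf(Z)$ onto a full subcategory $\bA(-k) \subset \Perf(\bP(\sE))$.
\item $(\bA(0), \ldots, \bA(-n+1))$ is a semi-orthogonal decomposition of $\Perf(\bP(\sE))$.
\end{enumerate}
\end{thmX}

\begin{thmX}[Khan]\label{thm:blowup}
Consider a quasi-smooth blow-up square \eqref{eq:square}.
\begin{enumerate}[label=\textup{(\roman*)}]
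\item The functor $p^*$ is an equivalence from $\Perf(X)$ onto a full subcategory $\bB(0) \subset \Perf(Y)$.
\item For $1 \le k \le n-1$, the functor $A \mapsto j_*((q^*A)(-k))$ is an equivalence from $\Perf(Z)$ onto a full subcategory $\bB(-k) \subset \Perf(Y)$.
\item $(\bB(0), \ldots, \bB(-n+1))$ is a semi-orthogonal decomposition of $\Perf(Y)$.
\end{enumerate}
\end{thmX}

\subsection{}

The cofibres of the vertical maps in Theorem~\ref{thm:descent} are $E(\ker p_*)$ and $E(\ker q_*)$.
The map between them comes from a functor $f : \ker p_* \to \ker q_*$ whose right adjoint is $j_*$.
Let $\Theta$ be the fibre of the unit of this adjunction.
A single exact triangle shows that
\[
  p_*\big((\Theta F)(-k)\big) \simeq p_*\big(F(1-k)\big) \qquad (1 \le k \le n-1).
\]
Each application of $\Theta$ thus makes the direct image of one more twist vanish, and after $n-1$ steps the complex itself is zero.
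Since $j_*$ is conservative, the fibre of the counit is then nilpotent for formal reasons.
So both composites of $E(f)$ and $E(j_*)$ are the identity plus a nilpotent map, and $E(f)$ is invertible.

This argument involves neither the projective bundle theorem, nor the full faithfulness and orthogonality of the functors $j_*((q^*-)(-k))$, nor a comparison of two decompositions under $j^*$.
Even for Theorem~\ref{thm:blowup} we need no Grothendieck duality and no formula for $j^*j_*$ (compare \cite[Subsects.~4.1--4.2]{Khan}).

\subsection{}

The relation to earlier work is as follows.

\begin{enumerate}[label=(\alph*)]
\item
Theorems~\ref{thm:proj} and \ref{thm:blowup} go back to Beilinson \cite{Beilinson}, Orlov \cite{Orlov} and Thomason \cite{Thomason}.
A brief treatment for smooth projective varieties, which relies on computing $j^*j_*$, is in \cite{Thomas}.
Bergh and Schn\"urer \cite{BS} cover classical algebraic stacks.

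\item
The closest proof of Theorem~\ref{thm:descent} is that of Corti\~nas, Haesemeyer, Schlichting and Weibel for regular immersions \cite[Sect.~1]{CHSW}, adapted to derived blow-ups of noetherian affine schemes in \cite[Sect.~3]{KST}.
It filters $\Perf(Y)$ and $\Perf(D)$, identifies each graded piece with $\Perf(Z)$, and checks that $j^*$ respects the filtrations and is an equivalence on the pieces.
We replace these steps by the nilpotence of $\Theta$, which to our knowledge has not been used for this purpose before.

\item
Several ingredients are borrowed.
Lemmas~\ref{lem:cohomology} and \ref{lem:vanishing}, and the idea of counting the twists with vanishing direct image, appear for schemes in \cite[Sect.~2]{Thomason}; we prove the lemmas here, the second by a familiar induction on hyperplanes.
The functor $\Theta$ is a derived form of the elementary modifications of \cite{Langton}.
The identity \eqref{eq:intertwine} is of a kind well known from spherical functors (see e.g.\ \cite[Sect.~2]{Kuznetsov}), and the retraction behind it is also used in \cite{CHSW} and \cite{Khan}.
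The recursion in Lemma~\ref{lem:filtration} is Quillen's \cite[\S 8]{Quillen}.
\end{enumerate}

\subsection{}

Sect.~\ref{sec:prelim} lists the foundational facts we use and proves a lemma on adjunctions.
Theorem~\ref{thm:descent} is proved in Sect.~\ref{sec:descent}, and Theorems~\ref{thm:proj} and \ref{thm:blowup} in Sect.~\ref{sec:sod}.
No result of \cite{Khan} is used.
We do not revisit the application to cdh descent given there.

\section{Preliminaries}\label{sec:prelim}

Categories are $\infty$-categories, and all functors, including global sections $\Gamma$, are derived.

\subsection{Derived algebraic geometry}

\subsubsection{}\label{sssec:direct}

Inverse image along a smooth cover is conservative on $\Qcoh$.
For a quasi-compact separated schematic morphism of derived stacks, the direct image on $\Qcoh$ commutes with base change and satisfies the projection formula (\cite[Prop.~3.10]{BFN}, \cite[\S 3.4.2]{SAG}).
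It is conservative if the morphism is affine.
It preserves perfect complexes if the morphism is proper, locally of finite presentation and of finite tor-amplitude \cite[Thm.~6.1.3.2]{SAG}.

\subsubsection{}\label{sssec:blowup}

We use the following properties of the square \eqref{eq:square}, from \cite[Subsects.~3.2 and 4.1]{KR}.
It commutes with derived base change in $X$, and it is the classical blow-up square when $i$ is a regular immersion of schemes.
Its four morphisms are schematic, proper and quasi-smooth, so their direct images preserve perfect complexes.
The morphism $j$ is a closed immersion, and $\sO_Y(1) := \Fib(\sO_Y \to j_*\sO_D)$ is a line bundle that restricts to the tautological $\sO(1)$ on $D$.
We write $F(k)$ for $F \otimes \sO(1)^{\otimes k}$, on $Y$ and on $D$.
The projection formula gives an exact triangle and an isomorphism
\begin{gather}
  F(1) \to F \xrightarrow{\mathrm{unit}} j_*j^*F, \label{eq:divisor}\\
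  p_*\big((j_*G)(k)\big) \simeq i_*q_*\big(G(k)\big), \label{eq:push}
\end{gather}
for $F \in \Qcoh(Y)$, $G \in \Qcoh(D)$ and $k \in \bZ$.

\subsubsection{}\label{sssec:local}

It follows that $X$ has a smooth cover by affines, over each of which \eqref{eq:square} is a derived base change of the following square of schemes over $\bZ$:
\[
  \begin{tikzcd}
    \bP^{n-1} \ar{r}\ar{d}
      & Y_0 = \Spec_{\bP^{n-1}}\big(\bigoplus_{d \ge 0} \sO(d)\big) \ar{d} \\
    \{0\} \ar{r} & \Aff^n.
  \end{tikzcd}
\]
The top arrow is the zero section, so $\sO_{Y_0}(1)$ is the inverse image of $\sO_{\bP^{n-1}}(1)$.

\subsection{Semi-orthogonal decompositions}

Given full stable subcategories $\bC_1, \ldots, \bC_r$ of a stable category $\bC$, let $\langle \bC_1, \ldots, \bC_r \rangle$ be the smallest full stable subcategory containing them.
The sequence $(\bC_1, \ldots, \bC_r)$ is a \emph{semi-orthogonal decomposition} if $\langle \bC_1, \ldots, \bC_r \rangle = \bC$ and $\Maps(x,y)$ is contractible whenever $x \in \bC_m$, $y \in \bC_k$ and $m < k$.

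\subsection{Additive invariants}

The next definition is equivalent to the one in \cite[Subsect.~2.3]{Khan}, which is adapted from \cite{BGT}.

\begin{defn}\label{defn:additive}
A sequence $\bC' \xrightarrow{a} \bC \xrightarrow{b} \bC''$ of exact functors between small stable categories is \emph{split exact} if $a$ identifies $\bC'$ with the kernel of $b$, and $b$ has a fully faithful right adjoint $r$.
An \emph{additive invariant} is a functor $E$, from small stable categories and exact functors to some stable category, such that
\[
  (E(a), E(r)) : E(\bC') \oplus E(\bC'') \to E(\bC)
\]
is invertible for every split exact sequence.
\end{defn}

The sequence $0 \to 0 \to 0$ shows that $E(0) \simeq 0$.
Below, equalities between maps are understood up to homotopy.
We recall the usual form of additivity (cf.\ \cite[Prop.~1.3.2]{Waldhausen}).

\begin{lem}\label{lem:additivity}
If $u' \to u \to u''$ is an exact triangle of exact functors with target $\bC$, then $E(u) = E(u') + E(u'')$ for every additive invariant $E$.
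\end{lem}

\begin{proof}
It is enough to treat the universal case, where $u', u, u''$ are the three projections from the category $\bS$ of exact triangles in $\bC$.
The sequence $\bC \xrightarrow{a} \bS \xrightarrow{u''} \bC$ is split exact, with $a(x) = (x \to x \to 0)$ and $r(x) = (0 \to x \to x)$.
Both sides of the claimed equality become the identity when composed with $E(a)$, and also when composed with $E(r)$.
\end{proof}

\begin{lem}\label{lem:unipotent}
Let $f : \bC \to \bC'$ be an exact functor of small stable categories with a conservative right adjoint $g$.
Put $\Theta = \Fib(\id \to gf)$ and $\Xi = \Fib(fg \to \id)$.
Then
\begin{equation}\label{eq:intertwine}
  g\,\Xi \simeq \Theta\, g[1].
\end{equation}
If $\Theta^N \simeq 0$ for some $N \ge 0$, then $E(f)$ is invertible for every additive invariant $E$.
\end{lem}

\begin{proof}
The composite $g \to gfg \to g$ is the identity.
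Hence the fibre of its second arrow is the cofibre of its first, which is \eqref{eq:intertwine}.
If $\Theta^N \simeq 0$, then $g\,\Xi^N \simeq \Theta^N g[N] \simeq 0$, so $\Xi^N \simeq 0$.
By Lemma~\ref{lem:additivity},
\[
  E(g)E(f) = 1 - E(\Theta), \qquad E(f)E(g) = 1 + E(\Xi).
\]
As $E(\Theta)$ and $E(\Xi)$ are nilpotent, both composites are invertible, and therefore so is $E(f)$.
\end{proof}

\section{Blow-up descent}\label{sec:descent}

Fix a quasi-smooth blow-up square \eqref{eq:square}.

\subsection{Direct images}

\begin{lem}\label{lem:cohomology}
The functors $p^*$ and $q^*$ are fully faithful, and $q_*((q^*A)(-k)) \simeq 0$ for all $A \in \Qcoh(Z)$ and $1 \le k \le n-1$.
\end{lem}

\begin{proof}
By the projection formula, we must show that $\sO_X \to p_*\sO_Y$ and $\sO_Z \to q_*\sO_D$ are invertible and that $q_*\sO_D(-k) \simeq 0$.
By base change we may work with the square in \ref{sssec:local}.
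For $d > -n$, the complex $\Gamma(\bP^{n-1}, \sO(d))$ is the degree $d$ part of $\bZ[x_1, \ldots, x_n]$, placed in cohomological degree zero \cite[Thm.~III.5.1]{Hartshorne}.
This settles the claims about $q$.
Summing over $d \ge 0$ gives $\Gamma(Y_0, \sO) \simeq \bZ[x_1, \ldots, x_n]$, which is the claim about $p$.
\end{proof}

\begin{lem}\label{lem:vanishing}
If $F \in \Qcoh(Y)$ satisfies $p_*(F(-k)) \simeq 0$ for $0 \le k \le n-1$, then $F \simeq 0$.
\end{lem}

\begin{proof}
We may assume that $X$ is affine and as in \ref{sssec:local}.
The composite $Y \to Y_0 \to \bP^{n-1}$ is then affine, so it suffices to show that the direct image $M \in \Qcoh(\bP^{n-1})$ of $F$ is zero.
We know that $\Gamma(\bP^{n-1}, M(-k)) \simeq 0$ for $0 \le k \le n-1$.
We show by induction on $n$ that any $M$ with this property vanishes, the case $n = 1$ being clear.

Let $h : \bP^{n-2} \to \bP^{n-1}$ be the hyperplane $x_n = 0$ and $u : \Aff^{n-1} \to \bP^{n-1}$ its complement.
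The triangles
\[
  M(-k-1) \xrightarrow{x_n} M(-k) \to h_*\big((h^*M)(-k)\big) \qquad (0 \le k \le n-2)
\]
and the induction hypothesis give $h^*M \simeq 0$.
So multiplication by $x_n$ is invertible, and $M \simeq \varinjlim_d M(d) \simeq u_*u^*M$.
Then $\Gamma(\Aff^{n-1}, u^*M) \simeq \Gamma(\bP^{n-1}, M) \simeq 0$, whence $u^*M \simeq 0$ and $M \simeq 0$.
\end{proof}

\subsection{The nilpotent functor}

Let $\bC_Y \subset \Perf(Y)$ and $\bC_D \subset \Perf(D)$ be the kernels of $p_*$ and $q_*$.
Since $p^*$ and $q^*$ are fully faithful, the inclusions of these subcategories have left adjoints
\[
  L_Y = \Cofib(p^*p_* \to \id), \qquad L_D = \Cofib(q^*q_* \to \id),
\]
whose kernels are the essential images of $p^*$ and $q^*$.
We thus have split exact sequences
\begin{equation}\label{eq:split}
  \Perf(X) \xrightarrow{p^*} \Perf(Y) \xrightarrow{L_Y} \bC_Y,
  \qquad
  \Perf(Z) \xrightarrow{q^*} \Perf(D) \xrightarrow{L_D} \bC_D.
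\end{equation}
By \eqref{eq:push}, $j_*$ carries $\bC_D$ into $\bC_Y$.
This gives an adjunction
\[
  f = L_D\, j^* : \bC_Y \rightleftarrows \bC_D : j_*
\]
whose right adjoint is conservative.
Let $\Theta : \bC_Y \to \bC_Y$ and $\Xi : \bC_D \to \bC_D$ be the fibres of its unit and counit.

\begin{prop}\label{prop:nilpotent}
For $F \in \bC_Y$ and $1 \le k \le n-1$ we have
\begin{equation}\label{eq:shift}
  p_*\big((\Theta F)(-k)\big) \simeq p_*\big(F(1-k)\big).
\end{equation}
Moreover, $\Theta^{n-1} \simeq 0$.
\end{prop}

\begin{proof}
The unit is the composite $F \to j_*j^*F \to j_*L_Dj^*F$.
The first arrow has fibre $F(1)$, by \eqref{eq:divisor}.
The second has fibre $j_*q^*A$, where $A = q_*j^*F$.
So there is an exact triangle
\[
  F(1) \to \Theta F \to j_*q^*A.
\]
Twist it by $\sO(-k)$ and apply $p_*$.
The third term vanishes by \eqref{eq:push} and Lemma~\ref{lem:cohomology}, which proves \eqref{eq:shift}.

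Now let $0 \le k \le n-1$.
Applying \eqref{eq:shift} $k$ times gives
\[
  p_*\big((\Theta^{n-1}F)(-k)\big) \simeq p_*\big(\Theta^{n-1-k}F\big),
\]
and the right-hand side is zero because $\Theta^{n-1-k}F \in \bC_Y$.
By Lemma~\ref{lem:vanishing}, $\Theta^{n-1}F \simeq 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}

We have to show that the middle arrow of
\[
  E(\bC_Y) \longrightarrow \Cofib E(p^*) \xrightarrow{\ j^*\ } \Cofib E(q^*) \xrightarrow{\ L_D\ } E(\bC_D)
\]
is invertible, where the first arrow is induced by the inclusion $\bC_Y \subset \Perf(Y)$.
The outer arrows are invertible because the sequences \eqref{eq:split} are split exact.
The composite is $E(f)$, which is invertible by Proposition~\ref{prop:nilpotent} and Lemma~\ref{lem:unipotent}.
\qed

\section{The semi-orthogonal decompositions}\label{sec:sod}

We keep the notation of Sect.~\ref{sec:descent}, and let $\bA(-k) \subset \Perf(D)$ be the essential image of the fully faithful functor $A \mapsto (q^*A)(-k)$.

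\subsection{A filtration}

For $0 \le m \le n-1$, let $\bF_m$ be the full subcategory of those $G \in \Perf(D)$ with $q_*(G(-k)) \simeq 0$ for $0 \le k \le n-1-m$.
Thus $\bF_m \subset \bF_{n-1} = \bC_D$.
Also $\bF_0 = 0$, since for $G \in \bF_0$ we get $j_*G \simeq 0$ from \eqref{eq:push} and Lemma~\ref{lem:vanishing}.

\begin{lem}\label{lem:filtration}
For $1 \le m \le n-1$ we have
\[
  \bF_m = \langle \bA(-1), \ldots, \bA(-m) \rangle
  \qquad\text{and}\qquad
  \Xi(\bF_m) \subset \bF_{m-1}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cohomology}, $\bF_m$ contains $\bA(-1), \ldots, \bA(-m)$.
Conversely let $G \in \bF_m$, and consider the triangle
\[
  q^*q_*(G(1)) \to G(1) \to G', \qquad G' = L_D(G(1)) \in \bC_D.
\]
For $1 \le k \le n-m$, Lemma~\ref{lem:cohomology} gives $q_*(G'(-k)) \simeq q_*(G(1-k)) \simeq 0$.
So $G' \in \bF_{m-1}$.
Twisting the triangle by $\sO(-1)$ and using induction on $m$, we find $G \in \langle \bA(-1), \ldots, \bA(-m) \rangle$.

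For the same $G$ and $k$, formulas \eqref{eq:push}, \eqref{eq:intertwine} and \eqref{eq:shift} give
\[
  i_*q_*\big((\Xi G)(-k)\big)
  \simeq p_*\big((\Theta j_*G)(-k)\big)[1]
  \simeq i_*q_*\big(G(1-k)\big)[1] \simeq 0.
\]
As $i_*$ is conservative and $\Xi G \in \bC_D$, we conclude that $\Xi G \in \bF_{m-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:proj}}

The zero section of $\Spec_Z(\Sym \sE)$ is a quasi-smooth closed immersion with conormal sheaf $\sE$, so we may assume $\bP(\sE) = D$.
Lemma~\ref{lem:cohomology} gives (i).
It also shows that
\[
  \Maps\big((q^*A)(-m), (q^*A')(-k)\big) \simeq \Maps\big(A, q_*((q^*A')(m-k))\big)
\]
is contractible for $0 \le m < k \le n-1$.
Finally, $\Perf(D) = \langle \bA(0), \bC_D \rangle$ by the definition of $L_D$, and $\bC_D = \langle \bA(-1), \ldots, \bA(-n+1) \rangle$ by Lemma~\ref{lem:filtration}.
\qed

\subsection{Proof of Theorem~\ref{thm:blowup}}

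Part (i) is in Lemma~\ref{lem:cohomology}.
For $1 \le k \le n-1$ we have $j_*\bA(-k) \subset \bC_Y$, so mapping spaces from $\bB(0)$ to $j_*\bA(-k)$ are contractible.

Let $G \in \bA(-m)$ and $G' \in \bA(-k)$, with $1 \le m \le k \le n-1$.
By Lemma~\ref{lem:filtration}, $\Xi G$ and its shifts lie in $\langle \bA(-1), \ldots, \bA(-m+1) \rangle$.
By Theorem~\ref{thm:proj}, their mapping spaces to $G'$ are contractible.
The triangle $\Xi G \to f j_*G \to G$ then shows that the map induced by $j_*$,
\[
  \Maps(G, G') \to \Maps(f j_*G, G') \simeq \Maps(j_*G, j_*G'),
\]
is invertible.
For $m = k$ this proves (ii), and for $m < k$ it proves the remaining orthogonality relations.

For generation, note first that $\Perf(Y) = \langle \bB(0), \bC_Y \rangle$ by the definition of $L_Y$.
For $F \in \bC_Y$ there are exact triangles
\[
  \Theta^{r+1}F \to \Theta^r F \to j_* f\, \Theta^r F \qquad (r \ge 0).
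\]
Their third terms lie in $j_*\bC_D \subset \langle \bB(-1), \ldots, \bB(-n+1) \rangle$.
Since $\Theta^{n-1}F \simeq 0$, descending induction on $r$ shows that $F$ lies in $\langle \bB(-1), \ldots, \bB(-n+1) \rangle$ as well.
\qed

\end{document}
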